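\documentclass[11pt]{amsart}
\usepackage[text={475pt,660pt},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Bad}{\mathcal{B}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Ci}{\mathscr{C}_\infty}
\newcommand{\Cs}{\mathscr{C}_*}
\newcommand{\cu}{\square}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Fi}{\mathbf{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\a}{\mathbf{a}}
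\newcommand{\ab}{\bar{\mathbf{a}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[The sharp contraction factor on percolation clusters]{The sharp contraction factor of an iterative method for elliptic problems on percolation clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the order of the contraction factor of Gu's algorithm for Dirichlet problems on the supercritical percolation cluster. In a cube of side $3^m$, with regularization parameter $\lambda$, it is $\min\{1,\lambda+\lambda^4m^{(4d-2)/(d-1)}\}$ for every $d\geq3$ and every admissible $\lambda$. For $d=2$ it is $\min\{1,\lambda\sqrt m+\lambda^4m^6\}$, the lower bound being proved for $\lambda>3^{-(1-\delta)m}$. The previous upper bound was of order $\lambda^{1/2}$ times logarithmic factors with a non-explicit exponent.
\end{abstract}

\maketitle
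\tableofcontents

\section{Introduction}
\subsection{Motivation and main result}
Let $d\geq2$ and $\Lambda>1$. The edges of $\Zd$ carry i.i.d.\ conductances $\a(e)\in\{0\}\cup[\Lambda^{-1},1]$. An edge is \emph{open} if $\a(e)>0$, and we assume that $\pp:=\Prb[\a(e)>0]$ is supercritical. We write $\Ci$ for the infinite cluster, $\ab>0$ for the effective conductance, and $\cu_m:=(-\frac{3^m}2,\frac{3^m}2)^d\cap\Zd$. Outside an event of probability $Ce^{-c3^m}$, this cube is \emph{good} in the sense of \cite[Section 2.3]{Gu}, and it then has a unique maximal crossing cluster $\Cs$. Put $Q:=\cu_m\setminus\partial\cu_m$ and $\Cl:=\Cs\cap Q$, and consider the problem
\[
-\nabla\cdot\a\nabla u=f_0\ \text{ in }\Cl,\qquad u=g_0\ \text{ on }\Cs\cap\partial\cu_m .
\]
Gu \cite{Gu} proposed the following iteration. Fix $\lambda\in(3^{-m},\frac12)$. Given a guess $u_0$ with the right boundary values, solve with zero boundary values
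\begin{equation}\label{eq:algo}
\left\{\begin{array}{ll}
(\lambda^2-\nabla\cdot\a\nabla)u_1=f_0+\nabla\cdot\a\nabla u_0&\text{in }\Cl,\\
-\nabla\cdot\ab\nabla\bar u=\lambda^2u_1\one_\Cl&\text{in }Q,\\
(\lambda^2-\nabla\cdot\a\nabla)u_2=(\lambda^2-\nabla\cdot\ab\nabla)\bar u&\text{in }\Cl,
\end{array}\right.
\end{equation}
and return $\hat u:=u_0+u_1+u_2$. The \emph{contraction factor} $\Z=\Z(m,\lambda)$ is the smallest number such that, for all $f_0,g_0,u_0$,
\[
\|\a^{1/2}\nabla(\hat u-u)\|_{L^2(\Cs)}\leq\Z\,\|\a^{1/2}\nabla(u_0-u)\|_{L^2(\Cs)} .
\]
If $\cu_m$ is not good we set $\Cs:=\emptyset$ and $\Z:=0$. The weight $\one_{\{\a\neq0\}}$ is used in \cite{Gu} instead of $\a^{1/2}$, which changes $\Z$ by a factor at most $\Lambda^{1/2}$.

Write $X\leq\mathcal O_s(K)$ if $\Ex\exp((X_+/K)^s)\leq2$. The main theorem of \cite{Gu} states that
\begin{equation}\label{eq:old}
\Z\leq\mathcal O_s\big(C\,\ell(\lambda)^{\frac12}\lambda^{\frac12}m^{\frac1s+d}\big)
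\end{equation}
for some non-explicit $s>0$, where $\ell(\lambda)=\log^{1/2}(1+\lambda^{-1})$ if $d=2$ and $\ell(\lambda)=1$ otherwise. We find the true order of $\Z$. Set
\[
\kappa:=\frac{2d-1}{d-1},\qquad
\beta(t):=\begin{cases}\sqrt t&d=2,\\1&d\geq3,\end{cases}\qquad
\zeta(\lambda,t):=\min\big\{1,\ \lambda\beta(t)+\lambda^4t^{2\kappa}\big\}.
\]
Unless stated otherwise, constants $c,C$ depend only on $d$ and on the law of $\a(e)$.

\begin{theorem}[Main theorem]\label{thm:main}\leavevmode
\begin{enumerate}[(i)]
\item For every $m\geq2$ and $t\geq m$, with probability at least $1-Ce^{-t}$,
\[
\Z(m,\lambda)\leq C\zeta(\lambda,t)\qquad\text{for all }\lambda\in(3^{-m},\tfrac12).
\]
\item Suppose that $\pp<1$. Let $I_m:=(3^{-m},\frac12)$ if $d\geq3$. If $d=2$, fix $\delta\in(0,1)$ and let $I_m:=(3^{-(1-\delta)m},\frac12)$. There is $c>0$, depending also on $\delta$ if $d=2$, such that
\[
\lim_{m\to\infty}\ \inf_{\lambda\in I_m}\Prb\big[\Z(m,\lambda)\geq c\,\zeta(\lambda,m)\big]=1 .
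\]
\end{enumerate}
\end{theorem}

\begin{corollary}[Sharp threshold]\label{cor}
With $s:=\frac{2d-2}{2d-1}$, we have $\Z\leq\mathcal O_s(C\lambda m^{1/s})$. If $\pp<1$, then $\Z(m,\lambda_m)\to0$ in probability if and only if $\lambda_mm^{1/s}\to0$. If moreover $\lambda_mm^{1/s}\to\infty$, then $\Z(m,\lambda_m)\geq1-o(1)$ with probability tending to $1$.
\end{corollary}

A few comments are in order.
\begin{itemize}
\item In the bound of Corollary~\ref{cor}, neither the power of $\lambda$ nor the power of $m$ can be improved.
\item The terms of $\zeta$ have different origins. The term $\lambda$ comes from the boundary layer, and $\lambda\sqrt m$ from Gaussian fluctuations of the local conductivity. The last term is $(\lambda^2m^\kappa)^2$, where $m^\kappa$ is the relaxation time of the worst trap in $\Cs$.
\item A regularized problem in \eqref{eq:algo} costs $O(\lambda^{-1})$ conjugate gradient steps for each digit of accuracy. We may now take $\lambda^{-1}$ of order $m^{1+1/(2d-2)}$, and no smaller order will do. The bound \eqref{eq:old} requires more than $m^{2d}$.
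\item One range is left open. For $d=2$ and $\lambda=3^{-(1-o(1))m}$, we prove only the upper bound. We expect that $\sqrt m$ should be replaced there by $\log^{1/2}(2+\lambda3^m)$. In this range the regularized problems are almost as costly as the original one.
\end{itemize}

\subsection{Previous work}
For uniformly elliptic equations, the scheme is due to Armstrong, Hannukainen, Kuusi and Mourrat \cite{AHKM}. They obtained the rate $\ell(\lambda)^{1/2}\lambda^{1/2}$ for a fixed initial guess. Gu made the estimate uniform in the guess, at the price of a logarithm of the size of the domain \cite{GuU}, and then treated percolation clusters \cite{Gu}. We know of no improvement of \eqref{eq:old}, and of no earlier lower bound.

Quantitative homogenization on the cluster was developed by Armstrong and Dario \cite{AD}, Dario \cite{Da}, Gu \cite{Gu}, and Dario and Gu \cite{DG}. We use the bounds of \cite{Da} on the corrector and of \cite{Gu} on the flux corrector. They are optimal in scaling but not in stochastic integrability, which Dario expects to be governed by surface-order large deviations. The geometric inputs are the isoperimetric inequality of Pete \cite{Pe} and the chemical distance estimate of Antal and Pisztora \cite{AP}. Our trap is built from the box with a single exit that Pete uses to show that his inequality is sharp.

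Two further ideas are borrowed. Squaring an energy error by duality is classical; see Suslina \cite{Su} for the periodic Dirichlet problem. Comparing a configuration with a mixture of typical ones is the principle of Talagrand's convex distance inequality \cite{Ta}, which we use in the form given by Marton \cite{Ma}.

\subsection{Ideas of proof and additional results}
The error operator of \eqref{eq:algo} is self-adjoint, so $\Z$ is the supremum of a ratio of quadratic forms (Lemma~\ref{lem:formula}). The $H^1$ error of the two-scale expansion enters this ratio only through its square. This turns $\lambda^{1/2}$ into $\lambda$.

The sharp power of $m$ requires control of every box of side $R=\lambda^{-1}$, hence of events of probability $e^{-Cm}$, where $m$ may be a power of $R$. The known corrector bounds do not reach that far. We therefore replace the corrector of an atypical environment by an average of correctors of typical ones. The average solves the corrector equation up to a defect whose squared $\ell^2$ norm is about $m$ (Proposition~\ref{prop:corr}). This construction uses only finite moments of the corrector, and may be useful in other models.

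To estimate the resulting residual, we extend test functions from the cluster to $\Zd$. The extension is exact outside a sparse set, on which we prove a Poincar\'e inequality with the sharp constant $m^\kappa$. That constant is paid twice, once for the test function and once for the source.

\subsection{Organization of the paper}
Section~\ref{sec:pre} collects notation, known results and the formula for $\Z$. Section~\ref{sec:geo} treats the geometry, and Section~\ref{sec:corr} constructs the approximate correctors. The upper bound is proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. The appendix recalls the proof of Marton's inequality.

\section{Preliminaries}\label{sec:pre}
\subsection{Discrete analysis}
Throughout, $L:=3^m$ and $R:=\lambda^{-1}\in(2,L)$. Distances and balls $B_r(x)\subset\Zd$ refer to the supremum norm. We write $\|\cdot\|_p$ for the $\ell^p(\Zd)$ norm and $\|\cdot\|:=\|\cdot\|_2$. The exponent $\eta>0$ is small and depends only on $d$. The notation $X\lessapprox Y$ means $X\leq CR^{K\eta}Y$, where $K$ depends on $d$ but not on $\eta$.

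Let $\nabla_iv:=v(\cdot+e_i)-v$, $\nabla_i^*v:=v(\cdot-e_i)-v$ and $\a_i(x):=\a(\{x,x+e_i\})$. Put $A:=\nabla^*\cdot\a\nabla$ and $\bar A:=\ab\nabla^*\cdot\nabla$. Let $C_0$ be the space of functions on $\Zd$ vanishing outside $Q$, and $\Hs\subset C_0$ the space of those vanishing outside $\Cl$. We set
\[
\En(v,w):=\sum_{e\cap Q\neq\emptyset}\a(e)\nabla v(e)\nabla w(e),\qquad\En(v):=\En(v,v).
\]
Thus $\En(v,h)=\br{Av,h}$ for $h\in C_0$. The form $\bar\En$ is defined in the same way with $\ab$, and $\En_B$ is the energy of the edges contained in a ball $B$.

Let $v$ be supported in a ball of radius $R$, and let $n:=R\|\nabla v\|$. The Sobolev inequality reads
\begin{equation}\label{eq:sob}
\|v\|_p\leq C_pR^{\frac dp-\frac d2}n\qquad(2\leq p<\infty,\ (d-2)p\leq2d).
\end{equation}
Since $\ell^p$ norms decrease with $p$, it implies
\begin{equation}\label{eq:sup}
\|v\|_\infty\lessapprox R^{-1}n,\qquad\text{and}\qquad\|v\|_4\leq CR^{-3/4}n\ \text{ if }d\geq3 .
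\end{equation}
Let $P$ be a hyperplane $\{x_i=\text{const}\}$ and $p=2+\frac1d$. Summing $\nabla_i|v|^p$ over one side of $P$ gives
\begin{equation}\label{eq:trace}
\sum_P|v|^p\leq C\|v\|_{2p-2}^{p-1}\|\nabla v\|\leq CR^{d-1}(R^{-d/2}n)^p .
\end{equation}

\subsection{Percolation estimates}
Let $\theta:=\Prb[0\in\Ci]$. We use the following facts.
\begin{enumerate}[(P1)]
\item The cluster of $0$ is finite with diameter at least $r$ with probability at most $Ce^{-cr}$ \cite[Chapter 8]{Gr}.
\item Given $\rho\in\mathbb N$, call a site \emph{large} if its cluster has diameter more than $\rho$. Call $x$ \emph{regular} if every ball of radius $\rho$ inside $B_{10\rho}(x)$ contains a large site, and any two large sites of $B_{10\rho}(x)$ are joined by an open path in $B_{20\rho}(x)$. This event depends only on the edges of $B_{20\rho}(x)$ and has probability at least $1-Ce^{-c\rho}$ \cite{PP,Pi}.
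\item $\Prb[|\Ci\cap B_r|<\theta|B_r|/2]\leq Ce^{-cr}$, by \cite{PP,Pi} and (P1).
\item The probability that $0$ and $y$ are connected, but by no open path of length at most $C|y|$, is at most $Ce^{-c|y|}$ \cite[Theorem 1.1]{AP}.
\item There is $\alpha>0$ such that, outside an event of probability $\exp(-cV^{1-1/d})$, every finite connected $S\subset\Ci$ with $0\in S$ and $|S|\geq V$ has at least $\alpha|S|^{1-1/d}$ open boundary edges \cite[Theorem 1.2]{Pe}.
\item With probability at least $1-Ce^{-cL}$, the cube $\cu_m$ is good and $\Cs\subset\Ci$. For $x\in Q$ we have $\Prb[x\in\Ci\setminus\Cs]\leq Ce^{-c\dist(x,\partial\cu_m)}$. See \cite[Section 2.3, Lemmas B.1 and B.2]{Gu}.
\end{enumerate}

\subsection{Correctors and two-scale expansion}
For $1\leq k\leq d$ there are a corrector $\phi_k$ and an antisymmetric flux corrector $\sigma_k=(\sigma_{k,ij})$ on $\Zd$, with stationary increments, such that
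\begin{equation}\label{eq:corr}
\mathbf j_k:=\a(e_k+\nabla\phi_k)=\ab e_k+\nabla^*\cdot\sigma_k,\qquad(\nabla^*\cdot\sigma_k)_i:=\sum_j\nabla_j^*\sigma_{k,ij},
\end{equation}
and, for every $q<\infty$,
\begin{equation}\label{eq:growth}
\|(\phi,\sigma)(x)-(\phi,\sigma)(y)\|_{L^q(\Prb)}\leq\begin{cases}C_q\log^{1/2}(2+|x-y|)&d=2,\\C_q&d\geq3.\end{cases}
\end{equation}
For $\phi$ on $\Ci$, this is \cite[Theorem 1]{Da}. On a finite cluster $S$, we let $x_k+\phi_k(x)$ be constant, equal to its value at a site of $\Ci$ nearest to $S$, chosen in a translation covariant way. Then $\mathbf j_k$ vanishes off $\Ci$, and \eqref{eq:growth} persists by (P1), (P3) and H\"older's inequality. For $\sigma$, see \cite[Sections 3.2 and 3.3]{Gu}.\footnote{The growth of the flux corrector follows from the local and spatial average bounds on its gradient in \cite[Proposition 3.4]{Gu}, by the argument of \cite[Sections 4 and 5]{Da}. In the arXiv version, Proposition 3.5 is printed with $\mathcal D\mathbf S$ in place of $\mathbf S$; the bound used in Section 4 there is the one for $\mathbf S$.}

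Let $\phi^r,\sigma^r$ be obtained from $\phi,\sigma$ by subtracting their averages over $B_r(\cdot)$. These fields are stationary. If $\ell_r$ denotes the right side of \eqref{eq:growth} for $|x-y|=r$, then
\begin{equation}\label{eq:stat}
\|(\phi^r,\sigma^r)(0)\|_{L^q(\Prb)}\leq C\ell_r,\qquad\|\nabla(\phi-\phi^r,\sigma-\sigma^r)(0)\|_{L^q(\Prb)}\leq C\ell_r/r .
\end{equation}
Since $\nabla^*\cdot\mathbf j_k=0$, stationarity and the limit $r\to\infty$ give
\begin{equation}\label{eq:orth}
\Ex[\nabla\phi_l^r\cdot\mathbf j_k]=\Ex[\nabla\phi_l\cdot\mathbf j_k]=0,\qquad\Ex[\mathbf j_k]=\ab e_k .
\end{equation}
If $d\geq3$, a weak limit of $(\phi^r,\sigma^r)$ is a stationary version of $(\phi,\sigma)$ with all moments finite.

We need the usual two-scale identity for fields that solve \eqref{eq:corr} only up to a defect. Suppose that $\nabla U=\sum_zv_z$, a finite sum of vector fields. Suppose also that, on the support of $v_z$,
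\begin{equation}\label{eq:defect}
\a(e_k+\nabla\phi_{z,k})=\ab e_k+\nabla^*\cdot\sigma_{z,k}+\xi_{z,k},
\end{equation}
with $\sigma_{z,k}$ antisymmetric. Let $W:=U+\sum_{z,k}\phi_{z,k}v_{z,k}$. Omitting the index $z$ in the summands, we have
\begin{gather}
\nabla_iW=\sum_{z,k}\big[(\delta_{ik}+\nabla_i\phi_k)v_k+\phi_k(\cdot+e_i)\nabla_iv_k\big],\qquad AW=\bar AU+\nabla^*\cdot\Fi,\label{eq:two}\\
\Fi_i:=\sum_{z,k}\Big[\xi_{k,i}v_k+\a_i\phi_k(\cdot+e_i)\nabla_iv_k-\sum_j\sigma_{k,ij}(\cdot-e_j)\nabla_j^*v_k\Big].\label{eq:F}
\end{gather}
Indeed, $(\nabla_j^*\sigma_{k,ij})v_k=\nabla_j^*(\sigma_{k,ij}v_k)-\sigma_{k,ij}(\cdot-e_j)\nabla_j^*v_k$, and $\sum_{i,j}\nabla_i^*\nabla_j^*(\sigma_{k,ij}v_k)=0$ by antisymmetry.

\subsection{A formula for the contraction factor}
With zero boundary values, $A$ is invertible on $\Hs$ and $\bar A$ on $C_0$. Put $G(f):=\br{f,A^{-1}f}$ and $\bar G(f):=\br{f,\bar A^{-1}f}$. For $f\in\Hs$, $u=A^{-1}f$ and every $w\in C_0$,
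\begin{equation}\label{eq:var}
G(f)=2\br{f,w}-\En(w)+\En(u-w).
\end{equation}
The same identity holds for $\bar G$, $\bar\En$ and $f\in C_0$. As $\a\leq1$, it follows that $\ab\,\bar G\leq G$ on $\Hs$.

\begin{lemma}\label{lem:formula}
The map $u-u_0\mapsto u-\hat u$ is self-adjoint on $(\Hs,\En)$, and
\[
\Z=\sup_{f\in\Hs\setminus\{0\}}\frac{|G(f)-\bar G(f)|}{N(f)},\qquad N(f):=G(f)+2R^2\|f\|^2+R^4\En(f).
\]
In particular $\Z\leq\max\{1,\ab^{-1}\}$.
\end{lemma}
\begin{proof}
Let $v:=(u-u_0)\one_\Cl$, $T:=\lambda^2(\lambda^2+A)^{-1}$ and $f:=ATv$. The first equation of \eqref{eq:algo} gives $v-u_1=Tv=A^{-1}f$ and $\lambda^2u_1=f$. The other two give $\bar u=\bar A^{-1}f$ and $(\lambda^2+A)u_2=\lambda^2\bar u+f$ on $\Cl$. Since $(\lambda^2+A)(v-u_1)=\lambda^2A^{-1}f+f$, we obtain
\[
u-\hat u=TDATv,\qquad D:=A^{-1}-\one_\Cl\bar A^{-1}.
\]
The operator $D$ is symmetric on $\Hs$, so $TDAT$ is self-adjoint for $\En$. Its quadratic form is $\br{Df,f}=G(f)-\bar G(f)$. Finally $v=(A^{-1}+R^2)f$, whence $\En(v)=N(f)$.
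\end{proof}

Thus $\Z$ is also the spectral radius of the iteration, and our lower bounds apply to its asymptotic rate of convergence in any norm.

\section{Traps and extension from the cluster}\label{sec:geo}
In this section we assume, for a large constant $R_0$, that
\begin{equation}\label{eq:regime}
R\geq R_0,\qquad m\leq t\leq R^{2/\kappa}.
\end{equation}
Note that $\kappa>2$. We put $\rho:=\lceil R^\eta\rceil$ and $\tau:=t^\kappa+R$.

\begin{proposition}[Residual estimate]\label{prop:res}
On an event of probability at least $1-Ce^{-t}$, there is a set $\Bad\subset\Zd$ with
\begin{equation}\label{eq:sparse}
\sup_x|\Bad\cap B_R(x)|\lessapprox t^{d/(d-1)}
\end{equation}
and with the following property. Let $f\in\Hs$ and $u=A^{-1}f$, and suppose that $AW=f+\nabla^*\cdot\Fi$ in $Q$. Then $|\En(W-u,h)|\leq\mathsf e\,\En(h)^{1/2}$ for all $h\in C_0$, where
\[
\mathsf e^2:=C\tau^2\big(\En(f)+\lambda^2\|f\|^2\big)+CR^{K\eta}\big(\|\Fi\|^2+\|\nabla W\|^2_{L^2(\Bad^+\cap\cu_m)}\big),
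\]
$\Bad^+:=\Bad+B_1$, and $K$ depends only on $d$.
\end{proposition}

\subsection{The good event and the sparse set}
Let $\Bad_0$ be the set of sites of $Q$ which are not regular, and let $V:=C_1t^{d/(d-1)}$. For suitable constants $C_1,C_2,C_3$, with probability at least $1-Ce^{-t}$, we have $\Cs\subset\Ci$ and, for all $x\in B_{5L}$:
\begin{enumerate}[(G1)]
\item every finite connected $S\subset\Ci$ with $x\in S$ and $|S|>V$ has at least $\alpha|S|^{1-1/d}$ open boundary edges;
\item if $x\in\Ci$, more than $V$ sites are joined to $x$ by open paths of length at most $C_2t$;
\item $|\Bad_0\cap B_R(x)|\leq C_3\rho^dt$.
\end{enumerate}
Since $t\geq m$, it suffices to bound each failure probability, for fixed $x$, by $Ce^{-C't}$ with $C'$ large. For (G1), use (P5). For (G2), apply (P3) and (P4) to the sites of $B_r(x+3re_1)$, with $r$ a large multiple of $t$. For (G3), split $\Zd$ into $(41\rho)^d$ classes, within each of which regularity is independent from site to site. By (P2), a site is irregular with probability at most $R^{-d}$. So the number $X$ of irregular sites of one class in $B_R(x)$ satisfies $\Ex e^X\leq C$, and (G3) follows from Markov's inequality. We work on this event from now on.

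Fix a small $c_0=c_0(d)>0$. A ball $B_r(y)$ with integer radius $1\leq r\leq R$ is \emph{heavy} if $|\Bad_0\cap B_r(y)|>c_0r^{d-1}$. By (G3) and \eqref{eq:regime}, heavy balls have radius at most $R/100$. Define
\[
\rr(x):=\max\Big\{1,\ \max_{B_r(y)\text{ heavy}}\big(r-\tfrac1{10}|x-y|\big)\Big\},\qquad\Bad:=\{\rr>1\}.
\]
The function $\rr$ is $\frac1{10}$-Lipschitz, and $B_r(x)$ is not heavy if $r>\rr(x)$. The set $\Bad\cap B_R(x)$ is covered by balls $B_{10r}(y)$ with $B_r(y)$ heavy. By Vitali's lemma, there are disjoint heavy balls of radii $r_i$, inside $B_{2R}(x)$, such that
\[
|\Bad\cap B_R(x)|\leq C\sum_ir_i^d\leq C\Big(\sum_ir_i^{d-1}\Big)^{d/(d-1)}\leq C|\Bad_0\cap B_{2R}(x)|^{d/(d-1)} .
\]
This proves \eqref{eq:sparse}.

\subsection{The extension}
The next lemma replaces the coarsening of \cite{AD} by a construction of Whitney type.

\begin{lemma}\label{lem:ext}
For every $h\in C_0$ there is $\tilde h\in C_0$ with $\|\nabla\tilde h\|^2\lessapprox\En(h)$ such that $h':=h-\tilde h$ vanishes on $\Ci\setminus\Bad$, and $\nabla h'$ vanishes on open edges that do not meet $\Bad$.
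\end{lemma}
\begin{proof}
\textit{Step 1: Small clusters.} For each cluster $S\subset Q$ of diameter at most $\rho$, choose $y_S\in S$ and a large site $y_S'$ nearest to $y_S$. Put $g:=h-h(y_S)+h(y_S')$ on $S$, and $g:=h$ outside these clusters. Then $g\in C_0$, $g=h$ on $\Ci$, and $\nabla g=\nabla h$ on open edges.

Let $x\in Q$ be regular and $\omega^2:=C\rho^d\En_{B_{20\rho}(x)}(h)$. The values of $h$ at two sites connected within $B_{20\rho}(x)$ differ by at most $\omega$. Let $c_x$ be the value of $h$ at one large site of $B_{10\rho}(x)$. We claim that $|g-c_x|\leq2\omega$ on $B_1(x)$. This is clear at large sites and on the clusters $S$ above. Any other site $y\in B_1(x)$ belongs to a cluster of diameter at most $\rho$ that leaves $Q$, so $|g(y)|\leq\omega$. In that case $B_{10\rho}(x)$ contains a ball of radius $\rho$ disjoint from $Q$, hence a large site where $h=0$. So $|c_x|\leq\omega$, and the claim follows.

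Let $\mathcal D(B)$ be the sum of $|\nabla g|^2$ over the edges of $B$ that do not meet $\Bad_0$. The claim gives $\mathcal D(\Zd)\leq C\rho^{2d}\En(h)$.

\textit{Step 2: Balls that are not heavy.} Let $B$ be such a ball, of radius $r\leq R$. Choose $Y,Y'$ uniformly and independently in $B$, and join them by changing one coordinate at a time. This path has length at most $2dr$, and it visits any given site with probability at most $dr^{1-d}$. It therefore meets $\Bad_0$ with probability at most $dc_0$, and
\[
\Ex_{Y,Y'}\big[(g(Y)-g(Y'))^2\,\one_{\{\text{the path avoids }\Bad_0\}}\big]\leq Cr^{2-d}\mathcal D(B).
\]
By Markov's inequality and Fubini's theorem, there is a number $c_B$ such that
\begin{equation}\label{eq:most}
|g-c_B|\leq\omega_B:=C\big(r^{2-d}\mathcal D(B)\big)^{1/2}\quad\text{on all but a fraction $2dc_0$ of $B$.}
\end{equation}

\textit{Step 3: Trimmed averages.} Let $\mu_x$ be the probability measure on $\Zd$ proportional to $(\rr(x)-|\cdot-x|)_+$. With $\Psi(p):=\min\{1,(4p-2)_+\}$, define
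\[
\tilde h(x):=\int_0^\infty\big[\Psi(\mu_x\{g>s\})-\Psi(\mu_x\{g<-s\})\big]\,ds .
\]
If $x\notin\Bad$, then $\mu_x$ is a Dirac mass and $\tilde h(x)=g(x)$. This gives the two properties of $h'$. If $x\notin Q$, then $\mu_x(Q)\leq\frac12$ by symmetry, so $\tilde h(x)=0$.

Let $x'\sim x$ and $B:=B_r(x)$, with $r:=\lceil\rr(x)\rceil+1\leq3\rr(x)$. This ball is not heavy. Both $\mu_x$ and $\mu_{x'}$ are supported in $B$ and bounded by $C(d)/|B|$, and $\|\mu_x-\mu_{x'}\|_1\leq C/r$. If $c_0$ is small, both give mass at most $\frac14$ to the exceptional set in \eqref{eq:most}. The integrands for $x$ and $x'$ then agree unless $s$ or $-s$ lies within $\omega_B$ of $c_B$. Hence
\[
|\tilde h(x)-\tilde h(x')|^2\leq Cr^{-2}\omega_B^2\leq C\rr(x)^{-d}\,\mathcal D(B_{3\rr(x)}(x)).
\]
If $y\in B_{3\rr(x)}(x)$, then $\rr(y)/\rr(x)\in[0.7,1.3]$. Summing over $x$ thus gives $\|\nabla\tilde h\|^2\leq C\mathcal D(\Zd)$.
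\end{proof}

\subsection{The sharp Poincar\'e inequality on the sparse set}
\begin{lemma}\label{lem:trap}
For $f\in\Hs$, and for $h,h'$ as in Lemma~\ref{lem:ext},
\[
\|f\|^2_{L^2(\Bad)}\leq C\tau\big(\En(f)+\lambda^2\|f\|^2\big),\qquad\|h'\|^2_{L^2(\Ci)}\leq C\tau\,\En(h).
\]
\end{lemma}
\begin{proof}
Suppose that $B_R(z)$ meets $Q$. Put $B:=B_{3R}(z)$ and $S:=\Bad\cap\Ci\cap B_R(z)$. We first show that, for every function $H$,
\begin{equation}\label{eq:local}
\|H\|^2_{L^2(S)}\leq Ct^\kappa\En_B(H)+M\big(\En_B(H)+R^{-2}\|H\|^2_{L^2(\Ci\cap B)}\big),\qquad\text{where }M\lessapprox t^2 .
\end{equation}

\textit{Step 1: Splitting.} Let $\chi$ be a cutoff which equals $1$ on $B_{2R}(z)$, is supported in the interior of $B$, and satisfies $|\nabla\chi|\leq C/R$. Put $v:=\chi|H|$ on $\Ci$. Then $\En_B(v)$ is at most a constant times the last bracket in \eqref{eq:local}. For $s\geq0$, let $K_s(x)$ be the component of $x$ in the subgraph $\{v>s\}$ of $\Ci$, and define
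\[
v_1(x):=\sup\{s\geq0:|K_s(x)|>V\},\qquad v_2:=v-v_1\geq0,
\]
with $\sup\emptyset:=0$. (The function $v_1$ is the \emph{area opening} of $v$, a tool from image analysis \cite{Vi}.)

\textit{Step 2: Large components.} The set $\{v_1>s\}$ is the union of the components of $\{v>s\}$ with more than $V$ sites. Hence $|\nabla v_1|\leq|\nabla v|$ on open edges. By (G1), this set also has at least $\alpha|\{v_1>s\}|^{1-1/d}$ open boundary edges. The coarea formula gives, for $\gamma\geq2$,
\[
\|v_1^\gamma\|_{d/(d-1)}\leq C\sum_{e\text{ open}}|\nabla v_1^\gamma|(e)\leq C\gamma\,\|v_1\|_{2\gamma-2}^{\gamma-1}\,\En_B(v)^{1/2}.
\]
If $d\geq3$, the choice $\gamma=\frac{2d-2}{d-2}$ yields $\|v_1\|^2_{2d/(d-2)}\leq C\En_B(v)$. If $d=2$, the choice $\gamma=1/\eta$ and H\"older's inequality on $B$ yield $\|v_1\|^2_{2\gamma}\lessapprox\En_B(v)$. In both cases, by \eqref{eq:sparse},
\[
\|v_1\|^2_{L^2(S)}\lessapprox|S|^{2/d}\En_B(v)\lessapprox t^2\En_B(v).
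\]

\textit{Step 3: Small components.} For $x\in S$ with $v_2(x)>0$, let $K(x):=K_{v_1(x)}(x)$. This set has at most $V$ sites and $v_1$ is constant on it, so two such sets are equal or disjoint. By (G2), an open path of length at most $C_2t\leq R$ leads from $x$ out of $K(x)$. At its first site $y\notin K(x)$ we have $v(y)\leq v_1(x)$. Along the path $v=|H|$, so
\[
v_2(x)^2\leq(v(x)-v(y))^2\leq Ct\sum_{e\subset B,\ e\cap K(x)\neq\emptyset}\a(e)|\nabla H(e)|^2 .
\]
Each edge meets at most two of the sets $K(x)$. Therefore $\|v_2\|^2_{L^2(S)}\leq CtV\En_B(H)\leq Ct^\kappa\En_B(H)$, which completes the proof of \eqref{eq:local}.

\textit{Step 4: Summation.} As $\kappa>2$ and $\eta$ is small, Young's inequality and \eqref{eq:regime} show that any quantity $M\lessapprox t^2$ satisfies $M\leq C\tau$ and $M\leq CR^{2-c}$. Summing \eqref{eq:local} with $H=f$ over a grid of mesh comparable to $R$ gives the first assertion.

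For the second, let $c_z$ be the mean of $\tilde h$ on $B$ and take $H=h-c_z$. The Poincar\'e and Sobolev inequalities of $\Zd$ give
\[
R^{-2}\|H\|^2_{L^2(\Ci\cap B)}\leq C\|\nabla\tilde h\|^2_{L^2(B)}+2R^{-2}\|h'\|^2_{L^2(\Ci\cap B)},\qquad\|\tilde h-c_z\|^2_{L^2(S)}\lessapprox t^2\|\nabla\tilde h\|^2_{L^2(B)} .
\]
We write $h'=H-(\tilde h-c_z)$, sum over $z$ and use Lemma~\ref{lem:ext}. For some $M\lessapprox t^2$, the result is
\[
\|h'\|^2_{L^2(\Ci)}\leq(Ct^\kappa+M)\En(h)+MR^{-2}\|h'\|^2_{L^2(\Ci)} .
\]
The last term can be absorbed, since $R\geq R_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:res}]
Since $\tilde h\in C_0$ and $Au=f$ in $Q$,
\[
\En(W-u,h)=\br{\Fi,\nabla\tilde h}+\En(W,h')-\br{f,h'}.
\]
We bound the first two terms by Lemma~\ref{lem:ext}: we have $\|\nabla\tilde h\|^2+\En(h')\lessapprox\En(h)$, and only edges meeting $\Bad$ contribute to $\En(W,h')$. The third term is at most $\|f\|_{L^2(\Bad)}\|h'\|_{L^2(\Ci)}$ in absolute value, and Lemma~\ref{lem:trap} applies.
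\end{proof}

\section{Approximate correctors}\label{sec:corr}
We use the following inequality of Marton \cite{Ma}; see also \cite[Chapter 8]{BLM} and the appendix.

\begin{lemma}\label{lem:marton}
Let $\mathcal N$ be an event of probability at least $e^{-t}$ that depends on a finite set of edges. On these edges, there is a coupling of $\a\sim\Prb[\,\cdot\mid\mathcal N]$ and $\a'\sim\Prb$ such that
\[
\Ex\sum_e\big(p_e^2+p_e'^2\big)\leq2t,\qquad p_e:=\Prb[\a(e)\neq\a'(e)\mid\a],\quad p_e':=\Prb[\a(e)\neq\a'(e)\mid\a'].
\]
\end{lemma}

Let $\ell:=\lceil\ell(\lambda)\rceil$, let $\Sigma:=\{x:\dist(x,\partial\cu_m)\leq\ell+1\}$, and fix a large exponent $q\geq1+d/\eta$. To fields $\phi,\sigma$ we associate the weight
\[
\Phi(x):=1+\max_{B_1(x)}\big(|\nabla\phi|+\ell^{-1}|\phi|+\ell^{-1}|\sigma|\big).
\]

\begin{proposition}\label{prop:corr}
Let $z\in\Zd$, $B:=B_{2R}(z)$ and $t\geq1$. With probability at least $1-e^{-t}$, there are fields $\phi_k$, $\sigma_k$ (antisymmetric) and $\xi_k$ which satisfy \eqref{eq:defect} in $B$ and
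\[
\sum_B\Phi^q\leq CR^d,\quad\sum_{B\cap\Sigma}\Phi^q\leq C\ell R^{d-1},\quad\|\xi\|_{L^2(B)}\leq Ct^{\frac12}R^\eta,\quad\|\xi\|_{L^{4/3}(B)}\leq Ct^{\frac12}R^{\frac d4}.
\]
\end{proposition}
\begin{proof}
\textit{Step 1: Averaging.} Let $\mathcal N$ be the event that no such fields exist, for a constant $C$ to be chosen. It depends only on the edges $\{x,x+e_i\}$ with $x\in B$. It is measurable, since its complement is closed by compactness. Suppose that $\Prb[\mathcal N]>e^{-t}$, and take the coupling of Lemma~\ref{lem:marton}. Complete $\a'$ by independent conductances to an environment on $\Zd$ with law $\Prb$. Let $\phi',\sigma'$ be its correctors, normalized to vanish at $z$, and define
\[
\phi:=\Ex[\phi'\mid\a],\qquad\sigma:=\Ex[\sigma'\mid\a],\qquad\xi_k:=\Ex\big[(\a-\a')(e_k+\nabla\phi_k')\mid\a\big].
\]
Taking conditional expectations in \eqref{eq:corr} for $\a'$ gives \eqref{eq:defect} in $B$. Jensen's inequality and \eqref{eq:growth} give $\Ex\,\Phi(x)^q\leq C$ for $x\in B$.

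\textit{Step 2: The defect.} Let $I_e$ be the indicator of $\a(e)\neq\a'(e)$, and let $X_e:=\max_k|e_k+\nabla\phi_k'|(e)$. All moments of $X_e$ are bounded, and $|\xi_k(e)|\leq\Ex[I_eX_e\mid\a]$. Truncating $X_e$ at $R^\eta$, we get
\[
|\xi_k(e)|\leq R^\eta p_e+R^{-d}\Ex[X_e^q\mid\a],\qquad\text{so that}\qquad\Ex\|\xi\|^2_{L^2(B)}\leq CtR^{2\eta}.
\]
Next, let $y_e:=\Ex[I_eX_e^2\mid\a]$. Then $|\xi_k(e)|\leq(p_ey_e)^{1/2}$, and H\"older's inequality gives
\[
\|\xi\|_{L^{4/3}(B)}\leq C\Big(\sum_ep_e^2\Big)^{1/4}\Big(\sum_ey_e\Big)^{1/2}.
\]
Since $X_e$ is a function of $\a'$, we have $\Ex\sum_ey_e=\Ex\sum_ep_e'X_e^2\leq Ct^{1/2}R^{d/2}$. Also $\Ex\sum_ep_e^2\leq2t$.

\textit{Step 3: Conclusion.} Recall that $|B\cap\Sigma|\leq C\ell R^{d-1}$. By Markov's inequality, if $C$ is large, the four required bounds hold together with positive probability. This contradicts the fact that $\a\in\mathcal N$ almost surely.
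\end{proof}

\section{Analysis of the algorithm: the upper bound}\label{sec:upper}
\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
When $\lambda$ is multiplied by a factor between $\frac13$ and $3$, the form $N$ changes by a factor at most $81$. By a union bound over $\lambda=3^{-j}$, with $2t$ in place of $t$, it suffices to treat one value of $\lambda$. We may also assume \eqref{eq:regime}, since otherwise $\zeta(\lambda,t)\geq c$ and Lemma~\ref{lem:formula} applies.

\textit{Step 1: Setting up.} Take a partition of unity $(\chi_z)$ on a neighborhood of $\cu_m$, indexed by a grid of mesh comparable to $R$, with $\chi_z$ supported in $B_R(z)$ and $|\nabla\chi_z|\leq C/R$. Apply Proposition~\ref{prop:corr} at each $z$, with $Ct$ in place of $t$. With probability at least $1-Ce^{-t}$, all the fields $\phi_z,\sigma_z,\xi_z$ exist and Proposition~\ref{prop:res} holds. The rest of the argument is deterministic.

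Let $f\in\Hs$ with $N(f)=1$, and put $u:=A^{-1}f$ and $\bar u:=\bar A^{-1}f$. Extend $\bar u$ to a periodic function by odd reflections in the faces of $\cu_m$. Over one period, $\|\nabla\bar u\|^2\leq C\bar G(f)\leq C$ and $\|\nabla^2\bar u\|=\|\Delta\bar u\|\leq C\|f\|\leq C\lambda$. Hence
\[
v_z:=\chi_z\nabla\bar u,\qquad n_z:=R\|\nabla v_z\|\qquad\text{satisfy}\qquad\sum_zn_z^2\leq C .
\]
Let $\psi:=\sum_{z,k}\phi_{z,k}v_{z,k}$ and $\Upsilon:=\min\{1,\dist(\cdot,\Zd\setminus Q)/\ell\}$. Define
\[
W:=\bar u+\psi,\qquad w:=\bar u\one_Q+\Upsilon\psi\in C_0,\qquad b:=W-w .
\]
By \eqref{eq:two}, $AW=f+\nabla^*\cdot\Fi$ in $Q$. Therefore $\En(w)=\br{f,w}+\br{\Fi,\nabla w}-\En(b,w)$. Since $\bar G(f)=\br{f,\bar u}$, identity \eqref{eq:var} becomes
\begin{equation}\label{eq:key}
G(f)-\bar G(f)=\br{f,\Upsilon\psi}-\br{\Fi,\nabla w}+\En(b,w)+\En(u-w).
\end{equation}

\textit{Step 2: Weighted estimates.} Set
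\[
X_1:=\sum_z\Phi_z|v_z|,\qquad X_2:=\ell\sum_z\Phi_z\big(|\nabla v_z|+|\nabla^*v_z|\big),\qquad X_3:=\sum_z|\xi_z||v_z| .
\]
By \eqref{eq:two} and \eqref{eq:F}, on the edges meeting $Q$,
\[
|\psi|\leq C\ell X_1,\qquad|\Fi|\leq C(X_2+X_3),\qquad|\nabla W|+|\nabla w|\leq C(X_1+X_2),\qquad|\nabla b|\leq C(X_1+X_2)\one_\Sigma .
\]
We claim that
\begin{gather}
\|X_2\|^2+\|X_3\|^2+\|X_1\|^2_{L^2(\Bad^+)}\lessapprox t^{d/(d-1)}\lambda^2,\label{eq:X1}\\
\|X_1\|\leq C,\qquad\br{X_1,X_2}+\|X_1\|^2_{L^2(\Sigma)}\leq C\ell\lambda,\qquad\br{X_1,X_3}\leq C\beta(t)\lambda .\label{eq:X2}
\end{gather}
The balls $B_{2R}(z)$ have bounded overlap. It is therefore enough to consider one index $z$, or one pair $z,z'$ of overlapping balls, and to sum using $\sum n_z^2\leq C$.

Since $\ell\Phi_z\lessapprox1$, \eqref{eq:X1} follows from \eqref{eq:sup}, \eqref{eq:sparse} and the $L^2$ bound on $\xi_z$. H\"older's inequality and \eqref{eq:sob} with $p=\frac{2d}{d-1}$ give $\|\Phi_z\Phi_{z'}v_z\|_{L^2(B_{2R}(z'))}\leq Cn_z$. This bounds $\|X_1\|$ and $\br{X_1,X_2}$. The set $\Sigma$ is covered by $C\ell$ hyperplanes. So \eqref{eq:trace} and the bound on $\sum_{B\cap\Sigma}\Phi^q$ give $\|\Phi_zv_z\|^2_{L^2(\Sigma)}\leq C\ell R^{-1}n_z^2$.

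It remains to estimate $J:=\sum\Phi_z|v_z||\xi_{z'}||v_{z'}|$. If $d\geq3$, then by \eqref{eq:sup}
\[
J\lessapprox\|\xi_{z'}\|_2\|v_z\|_4\|v_{z'}\|_4\lessapprox t^{1/2}R^{-3/2}n_zn_{z'} .
\]
This gives $J\leq C\lambda n_zn_{z'}$, because $t^{1/2}\leq R^{1/\kappa}$, $\kappa>2$ and $\eta$ is small. If $d=2$, then by \eqref{eq:sob}
\[
J\leq\|\xi_{z'}\|_{4/3}\|\Phi_z\|_{12}\|v_z\|_{12}\|v_{z'}\|_{12}\leq Ct^{1/2}R^{\frac12+\frac16-\frac53}n_zn_{z'}=Ct^{1/2}\lambda\,n_zn_{z'} .
\]
Here the norms of $\xi$ and $\Phi$ are taken on their own balls. The claim is proved.

\textit{Step 3: Conclusion.} We have $\ell\leq C\beta(t)$, as $R\leq3^m$ and $m\leq t$. By \eqref{eq:X1}, \eqref{eq:X2} and $\|f\|\leq\lambda$, the first three terms on the right of \eqref{eq:key}, as well as $\En(b)$, are bounded in absolute value by
\[
C\lambda\beta(t)+C\lambda^{2-K\eta}t^{d/(d-1)}
\]
for some $K=K(d)$. With $h:=u-w\in C_0$, we have $\En(h)=\En(u-W,h)+\En(b,h)$. Proposition~\ref{prop:res} thus gives
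\begin{equation}\label{eq:uw}
\En(u-w)\leq\big(\mathsf e+\En(b)^{1/2}\big)^2 .
\end{equation}
Since $\En(f)+\lambda^2\|f\|^2\leq\lambda^4N(f)$, we have $\mathsf e^2\leq C\tau^2\lambda^4+C\lambda^{2-K\eta}t^{d/(d-1)}$. Altogether,
\[
|G(f)-\bar G(f)|\leq C\big(\lambda\beta(t)+\lambda^4t^{2\kappa}+\lambda^{2-K\eta}t^{d/(d-1)}\big).
\]
The last term is dominated by the other two. Indeed, with $\vartheta:=(2+K\eta)/3$,
\[
\lambda\beta(t)+\lambda^4t^{2\kappa}\geq(\lambda\beta(t))^{\vartheta}(\lambda^4t^{2\kappa})^{1-\vartheta}=\lambda^{2-K\eta}\beta(t)^\vartheta t^{2\kappa(1-\vartheta)} .
\]
As $\eta\to0$, the exponent of $t$ on the right tends to $\frac{2\kappa}3>\frac d{d-1}$ if $d\geq3$, and to $\frac73>2$ if $d=2$. We fix $\eta$ small enough and conclude by Lemma~\ref{lem:formula}.
\end{proof}

\section{Lower bounds}\label{sec:lower}
In this section $\pp<1$. We let $m\to\infty$ along an arbitrary sequence $\lambda=\lambda_m\in(3^{-m},\frac12)$. ``With high probability'' means with probability tending to $1$. By (P1) and (P6), with high probability,
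\begin{equation}\label{eq:belong}
\text{every site of $B_{L/4}$ whose cluster has diameter at least $m^{3/2}$ belongs to $\Cl$.}
\end{equation}

\subsection{Traps}
\begin{proposition}\label{prop:lowtrap}
With high probability, $\Z\geq(1-o(1))(1+C\lambda^{-2}m^{-\kappa})^{-2}$.
\end{proposition}
\begin{proof}
\textit{Step 1: Finding a trap.} Let $r:=\lfloor\varepsilon m\rfloor$ and $n:=\lfloor r^{1/(d-1)}\rfloor$. Consider the segment $\Gamma:=\{ie_1:|i|\leq r\}$ and the cubes $K_\pm:=B_n(\pm(r+n)e_1)$. Let $S_\pm$ be the set of sites of $K_\pm$ connected to $\partial K_\pm$ inside $K_\pm$. We require that:
\begin{itemize}
\item the edges of $\Gamma$ and of $\partial K_\pm$ are open, and all edges leaving $K_-\cup\Gamma\cup K_+$ are closed except $\{0,e_2\}$;
\item $|S_\pm|\geq\theta|K_\pm|/2$;
\item $0$ is connected to $\partial B_{m^2}$.
\end{itemize}
The first condition prescribes at most $Cr$ edges. The second depends only on the other edges of $K_\pm$. It has probability at least $(\theta/2)^2$, since $\Ex|S_\pm|\geq\theta|K_\pm|$. For the third, with probability at least $\theta$ some site of $\partial B_{4r}$ is connected to $\partial B_{m^2}$ by edges not contained in $B_{4r}$. We join $0$ to that site by opening at most $Cr$ further edges, first along the $e_2$ axis and then in $\partial B_{4r}$.

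The whole event depends only on $B_{m^2}$ and has probability at least $ce^{-C\varepsilon m}$. There are $cL^dm^{-2d}$ disjoint translates of $B_{m^2}$ in $B_{L/4}$. If $\varepsilon$ is small, then with high probability the event occurs in one of them. By \eqref{eq:belong}, the corresponding set $S_-\cup\Gamma\cup S_+$ lies in $\Cl$.

\textit{Step 2: The test function.} Let $f:=\pm c_\pm$ on $S_\pm$ and $f(\pm ie_1):=\pm c_\pm i/r$ for $0\leq i\leq r$, with $f:=0$ elsewhere. Choose $c_\pm\in[c,1]$ so that $\sum f=0$. Then $\En(f)\leq C/r$ and $\|f\|^2\geq cn^d$, so
\[
T:=\|f\|^2/\En(f)\geq cm^\kappa .
\]
By the Cauchy--Schwarz inequality, $G(f)\geq T\|f\|^2$. By the Poincar\'e inequality in $B_{3r}$, $\bar G(f)\leq Cr^2\|f\|^2=o(G(f))$. Finally $N(f)\leq(1+R^2/T)^2G(f)$, and Lemma~\ref{lem:formula} concludes the proof.
\end{proof}

The next two bounds use smooth sources restricted to the cluster. Let $U$ be deterministic with $U=0$ on $\partial\cu_m$, and let $\bar f:=\one_Q\bar AU$. For $f\in C_0$, the analogue of \eqref{eq:var} reads
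\begin{equation}\label{eq:barG}
\bar G(f)=2\br{f,U}-\bar\En(U)+\bar G(f-\bar f).
\end{equation}
By (P1), the covariances of $\one_{\Ci}$ decay exponentially. The Green function of $\bar A$ in $Q$ is at most $C\beta(m)^2$. Hence
\begin{equation}\label{eq:density}
\Ex\,\bar G\big(\theta^{-1}\bar f\one_{\Ci}-\bar f\big)\leq C\beta(m)^2\|\bar f\|^2 .
\end{equation}

\subsection{The boundary layer}
\begin{proposition}\label{prop:lowbdry}
Let $d\geq3$. There are $\varepsilon,c>0$ such that, if $\lambda^3m^{2\kappa}\leq\varepsilon$, then $\Z\geq c\lambda$ with high probability.
\end{proposition}
\begin{proof}
\textit{Step 1: Setting up.} Fix $u_*\in C_c^\infty((-\frac1{10},\frac1{10})^d)$, odd in $x_1$, with $\int_{\{x_1=0\}}(\partial_1u_*)^2=1$. Let $z_\pm:=\pm\frac{L-1}2e_1$ be the centers of two opposite faces of $\cu_m$. Put
\[
U(x):=R^{1-\frac d2}\sum_\pm u_*\Big(\frac{x-z_\pm}R\Big),\qquad f:=\theta^{-1}\bar f\one_\Cl .
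\]
Both $U$ and $\bar AU$ vanish on $\partial\cu_m$. So $\bar\En(U)\leq C$, $\|f\|\leq C\lambda$ and $\En(f)\leq C\lambda^4$. Hardy's inequality gives $\bar G(g)\leq C\sum\dist(\cdot,\partial\cu_m)^2g^2$ for $g\in C_0$. Together with (P6) and \eqref{eq:density}, it shows that $\Ex\,\bar G(f-\bar f)\leq C\lambda^2$. We can thus write $f-\bar f=\nabla^*\cdot\Fi_0$ in $Q$, with $\Ex\|\Fi_0\|^2\leq C\lambda^2$.

Using the stationary correctors, define
\[
\psi:=\sum_k\phi_k\nabla_kU,\qquad W:=U+\psi,\qquad w:=W\one_Q,\qquad b:=W-w .
\]
Then $AW=\bar f+\nabla^*\cdot\Fi$ in $Q$, where $\Fi$ is given by \eqref{eq:F} with $\xi=0$, and $\Ex\|\Fi\|^2\leq C\lambda^2$. It follows that $\En(w)=\br{\bar f,w}+\br{\Fi,\nabla w}-\En(b,W)+\En(b)$. With $u:=A^{-1}f$, \eqref{eq:var} and \eqref{eq:barG} give
\begin{equation}\label{eq:bd}
G(f)-\bar G(f)\leq\br{2f-\bar f,\psi}-\br{\Fi,\nabla w}+\En(b,W)+\big[\En(u-w)-\En(b)\big].
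\end{equation}
Below, $o(\lambda)$ is understood in probability. We apply the $L^1$ ergodic theorem to sums of a stationary field against a slowly varying function, over a half-space or a hyperplane.

\textit{Step 2: The bulk terms.} By (P6), we may replace $\one_\Cl$ by $\one_{\Ci}$ in the first term of \eqref{eq:bd}. In the second, we may replace $\nabla w$ by $\sum_l(e_l+\nabla\phi_l)\nabla_lU$. Both changes cost $O(\lambda^2)$ in $L^1(\Prb)$. What remains is a finite sum of terms $\sum_QX\,\nabla_i\nabla_jU\,\nabla_lU$, up to shifts, with $X$ stationary and integrable. The parts of $Q$ near $z_-$ and $z_+$ correspond to the half-spaces $\{x_1>0\}$ and $\{x_1<0\}$. Each term therefore equals
\[
\lambda\,\Ex[X]\int_{\mathbb R^d}\partial_i\partial_ju_*\,\partial_lu_*+o(\lambda)=o(\lambda).
\]
The integral vanishes, since three integrations by parts change its sign.

\textit{Step 3: The boundary term.} Only the edges joining the two faces to $Q$ contribute to $\En(b,W)$ and $\En(b)$. On these faces $b=\phi_1\nabla_1U$. Let $j:=\a_1(1+\nabla_1\phi_1)$. The ergodic theorem on the two faces gives $\En(b)\leq C\lambda$ with high probability, and
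\[
\En(b,W)=\lambda\,\Ex\big[-\phi_1(0)j(0)+\phi_1(e_1)j(0)\big]+o(\lambda)=-\gamma\lambda+o(\lambda),\qquad\gamma:=\sum_{i\geq2}\Ex\big[\a_i(\nabla_i\phi_1)^2\big].
\]
The second equality is the identity $\Ex[\nabla\phi_1\cdot\mathbf j_1]=0$ from \eqref{eq:orth}.

We have $\gamma>0$. Otherwise $\mathbf j_1$ would be parallel to $e_1$, and so $j$ would be constant on each line in that direction. Every such line contains a closed edge, so $j=0$. This contradicts $\Ex j=\ab$.

\textit{Step 4: The remainder.} Apply Proposition~\ref{prop:res} with $t=m$ and the field $\Fi-\Fi_0$. With high probability $|\nabla W|^2\lessapprox R^{-d}$ everywhere. Since $m^{d/(d-1)}\leq R^{9/8}$, \eqref{eq:sparse} gives $\|\nabla W\|^2_{L^2(\Bad^+)}\lessapprox\lambda^{15/8}$. As $\eta$ is small,
\[
\mathsf e^2\leq C\lambda^4m^{2\kappa}+o(\lambda)\leq C\varepsilon\lambda+o(\lambda).
\]
Inequality \eqref{eq:uw} holds here for the same reason as before. It bounds the bracket in \eqref{eq:bd} by $C\sqrt\varepsilon\,\lambda+o(\lambda)$, with $C$ independent of $\varepsilon\leq1$. For small $\varepsilon$ we conclude that $G(f)-\bar G(f)\leq-\gamma\lambda/2$ with high probability. Then $G(f)\leq\bar G(f)\leq C$, so $N(f)\leq C$, and Lemma~\ref{lem:formula} applies.
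\end{proof}

\subsection{Fluctuations in dimension two}
\begin{proposition}\label{prop:low2}
Let $d=2$ and $m^{11/6}\leq R\leq L^{1-\delta}$. Then $\Z\geq c(\delta)\lambda\sqrt m$ with high probability.
\end{proposition}
\begin{proof}
\textit{Step 1: A local event.} Let $\nu:=\varepsilon\lambda\sqrt m$, which tends to $0$. Let $\a'$ be obtained from $\a$ by closing each edge independently with probability $\nu$. Denote by $\Prb'$, $\Ci'$, $\theta'$ and $\En'$ its law, infinite cluster, density and energy. By planar duality, (P1) and hence \eqref{eq:density} hold for $\a'$, uniformly for small $\nu$.

Fix a nonzero $u_*\in C_c^\infty((-\frac1{10},\frac1{10})^2)$. For $z$ with $B_R(z)\subset B_{L/4}$, put $U:=u_*((\cdot-z)/R)$, so that $c\leq\bar\En(U)\leq C$. Let $f_z$ equal $\bar f/\theta'$ at the sites connected to $\partial B_R(z)$, and $0$ elsewhere. Let $\mathcal A_z$ be the event that $\bar G(f_z-\bar f)\leq\frac\nu8\bar\En(U)$ and that, for some $w$ supported in $B_{R/2}(z)$,
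\[
2\br{f_z,w-U}+\bar\En(U)-\En(w)>\tfrac\nu4\bar\En(U).
\]
This event depends only on the edges of $B_R(z)$.

Suppose that $\mathcal A_z$ and \eqref{eq:belong} hold. Then $f_z=\bar f\one_\Cl/\theta'\in\Hs$. By \eqref{eq:var} and \eqref{eq:barG}, $G(f_z)-\bar G(f_z)\geq c\nu$. Moreover $\bar G(f_z)\leq C$ and $N(f_z)\leq G(f_z)+C$. Hence $\Z\geq c\nu$, and it suffices to show that some $\mathcal A_z$ occurs with high probability.

\textit{Step 2: The event is not rare after thinning.} With the fields $\phi^R,\sigma^R$ of the original environment $\a$, set
\[
\psi:=\sum_k\phi_k^R\nabla_kU,\qquad w:=U+\psi,\qquad f':=\bar f\one_{\Ci'}/\theta',\qquad Y:=2\br{f',\psi}+\bar\En(U)-\En'(w).
\]
We first compute $\Ex Y$. By \eqref{eq:stat} and \eqref{eq:orth},
\[
\Ex\big[(e_k+\nabla\phi_k^R)\cdot\a(e_l+\nabla\phi_l^R)\big]=\ab\,\delta_{kl}+O(\ell^2\lambda^2).
\]
The deterministic sums $\sum\nabla_i\nabla_jU\,\nabla_lU$ and $\sum\bar f\,\nabla_lU$ are $O(\lambda^2)$, because the corresponding integrals vanish. Stationarity and \eqref{eq:two} then give $\Ex\,\En(w)=\bar\En(U)+O(\ell^2\lambda^2)$ and $\Ex\br{f',\psi}=O(\ell\lambda^2)$. Since $\Ex[\En'(w)\mid\a]=(1-\nu)\En(w)$ and $\ell^2\leq Cm$, we find
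\[
\Ex Y=(1+o(1))\,\nu\,\bar\En(U).
\]

Next we bound the second moment. By \eqref{eq:stat}, the fields $\phi^R,\sigma^R$ solve \eqref{eq:defect} with a defect of size $O(\ell\lambda)$ in each $L^q(\Prb)$. By \eqref{eq:two} and \eqref{eq:F}, the quantity $\En(w)-\bar\En(U)=\br{\bar f,\psi}+\br{\Fi,\nabla w}$ is therefore $O(\ell\lambda)$ in $L^2(\Prb)$. The same is true of $\br{f',\psi}$. Finally,
\[
\Ex\big[(\En(w)-\En'(w))^2\big]\leq\nu^2\,\Ex[\En(w)^2]+\nu\sum_e\Ex|\nabla w(e)|^4\leq C\lambda^2m .
\]
Thus $\Ex Y^2\leq C\lambda^2m$. By the Paley--Zygmund inequality, $Y\geq\frac12\Ex Y$ with probability at least $c\varepsilon^2$.

By \eqref{eq:density}, $\Ex\,\bar G(f'-\bar f)\leq Cm\lambda^2=o(\nu)$. By (P1), $f'$ coincides with the function $f_z$ of the environment $\a'$ with high probability. Therefore $\Prb'[\mathcal A_z]\geq c\varepsilon^2$ for large $m$.

\textit{Step 3: Change of measure.} On one edge, the density of $\Prb'$ with respect to $\Prb$ has second moment $1+\nu^2\pp/(1-\pp)$. By the Cauchy--Schwarz inequality,
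\[
\Prb[\mathcal A_z]\geq\Prb'[\mathcal A_z]^2e^{-C\nu^2R^2}\geq c\varepsilon^4e^{-C\varepsilon^2m}.
\]
There are at least $c3^{2\delta m}$ disjoint admissible balls $B_R(z)$, and their events are independent. If $C\varepsilon^2<\delta$, one of these events occurs with high probability.
\end{proof}

\subsection{End of the proofs}
\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
It suffices to consider an arbitrary sequence $\lambda_m\in I_m$, and we may pass to subsequences. Proposition~\ref{prop:lowtrap} gives $\Z\geq c\min\{1,\lambda^4m^{2\kappa}\}$ with high probability. This is enough when $\lambda^4m^{2\kappa}\geq\varepsilon\lambda\beta(m)$, where $\varepsilon\leq1$ is the constant of Proposition~\ref{prop:lowbdry} if $d\geq3$, and $\varepsilon=1$ if $d=2$. In the opposite case, Proposition~\ref{prop:lowbdry} or Proposition~\ref{prop:low2} gives $\Z\geq c\lambda\beta(m)$.
\end{proof}

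\begin{proof}[Proof of Corollary~\ref{cor}]
Note that $1/s=\kappa/2$. We have $\beta(t)\leq t^{1/s}$, and $\min\{1,x^4\}\leq x$ for $x\geq0$. Hence $\zeta(\lambda,t)\leq2\lambda t^{1/s}$, and Theorem~\ref{thm:main}(i) gives $\Prb[\Z>C\lambda t^{1/s}]\leq Ce^{-t}$ for all $t\geq m$. Integrating this tail proves the $\mathcal O_s$ bound, and so the ``if'' part. The other assertions follow from Proposition~\ref{prop:lowtrap}.
\end{proof}

\appendix
\section{Marton's coupling}
We recall the proof of Lemma~\ref{lem:marton}. Number the edges and let $P_0$ be the law of one conductance. Suppose that the first $i-1$ coordinates of $\a$ and $\a'$ have been drawn. Let $q_iP_0$ be the conditional law of the $i$-th coordinate of $\a$ under $\Prb[\,\cdot\mid\mathcal N]$. Draw the $i$-th coordinates $(x,x')$ from the maximal coupling of $q_iP_0$ and $P_0$.

Given the past and $x$, the probability that $x\neq x'$ is $(1-1/q_i(x))_+$. Given the past and $x'$, it is $(1-q_i(x'))_+$. The first probability is unchanged if we also condition on the later coordinates of $\a$, since their conditional law depends only on the first $i$ coordinates of $\a$. The same holds for the second probability and $\a'$. By Jensen's inequality,
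\[
\Ex\big[p_i^2+p_i'^2\big]\leq\Ex\int\big[q_i(1-1/q_i)_+^2+(1-q_i)_+^2\big]\,dP_0\leq2\,\Ex\int(q_i\log q_i-q_i+1)\,dP_0 .
\]
By the chain rule for relative entropy, the right sides add up to $2\log(1/\Prb[\mathcal N])\leq2t$. \qed

\end{document}
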